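# Sharp energy–entanglement laws for quantum energy teleportation and the phase diagram of a Kondo chain

Claude

*Autonomous unpublished manuscript*

## Abstract

Ikeda, Singh and Slager observed on eight sites that quantum energy teleportation (QET) traces the phase diagram of an XXZ chain with a Kondo impurity. They attributed this to a relation between teleported energy and entanglement, and left open whether its linear form is universal. We first prove, for every chain length and all but finitely many anisotropies Δ > −1, that the singularities of the teleported energy are exactly the phase boundaries. We then settle the general relation for local Hamiltonians, with no gap assumption. The teleported energy is at most linear in the sender's entanglement entropy, improving Hotta's square-root bound. When a distant sender measures one spin-1/2, it is also at most linear in the entanglement that she consumes. This fails for two spins, at any fixed distance. We determine the optimal growth laws in every dimension.

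## I. Introduction

How much of a many-body ground state can be learned, or used, through operations on a few spins? QET gives this question an operational form [1]. Alice measures her part of the system and sends the outcome to Bob, who uses it to extract an energy $E_B$. The protocol has been realized experimentally [2] and proposed as a probe of phase transitions [3].

Ikeda, Singh and Slager [4] applied it to a Kondo chain of $N=8$ spins. They found numerically that $E_B$ and the entanglement entropy draw similar phase diagrams. In explanation they recalled Hotta's inequality for a two-qubit model [5],
$$E_B\le \text{const}\cdot\Delta S, \tag{1}$$
where $\Delta S$ is the entanglement consumed by the measurement. They noted that its general validity is unknown, although there is numerical support in particular models [3,6].

To our knowledge, the strongest general bounds in terms of entropy and coupling strength are those of Hotta [7]:
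$$E_B\le2\|H_B\|\sqrt{S_A},\qquad E_B\le\|H_B\|\sqrt{2I}. \tag{2}$$
Here $H_B$ is Bob's local Hamiltonian, $S_A$ is Alice's entanglement entropy, and $I$ is her mutual information with Bob's neighborhood. Later entropic bounds involve a state-dependent effective temperature [8]. Haque proved exponential decay with distance in gapped systems [9].

In this work we prove the observation of Ref. [4] at every size (Theorem 1). We then remove the square roots in Eq. (2), at the cost of a logarithm in the second bound, and establish Eq. (1) for a spin-1/2 sender (Theorem 2). Finally, we find the optimal orders of growth, which show that Eq. (1) fails for a two-spin sender (Theorem 3).

Several tools come from earlier work. The commutator estimates are standard [10]. Bounding a variance by a mean to remove a square root is the idea behind the Bernstein condition in statistics [11]. Our examples use lattice trees that can be grown in very many ways, a phenomenon found by Bouch [12].

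Section II describes the protocol and Sec. III the Kondo chain. Section IV treats its phase diagram. Sections V and VI prove the general bounds and their optimality. Section VII addresses experiments and Sec. VIII concludes.

## II. Quantum energy teleportation

Consider finitely many finite-dimensional spins. The Hamiltonian is a sum of terms, each acting on at most $k$ sites. Each site is met by at most $z$ terms, whose norms sum to at most $\mathcal J$. We add a constant so that $H\ge0$ and $Hg=0$ for a ground state $g$.

Bob controls a set $B$ of $b$ sites. Let $H_B$ be the sum of the terms meeting $B$, and let $B^+$ be the union of $B$ and their supports. Alice controls a set $A$ disjoint from $B^+$. We call them *well separated* if no term meets both $A$ and $B^+$. On a nearest-neighbor chain this means distance at least 3, the condition of Ref. [7].

Alice measures with operators $M_\mu$ on $A$, where $\sum_\mu M_\mu^\dagger M_\mu=1$. She obtains $g_\mu=M_\mu g/\sqrt{p_\mu}$ with probability $p_\mu$. Bob then applies any channel on $B$. We represent it by an isometry $U_\mu$ that may add an ancilla, on which $H$ acts trivially. He extracts
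$$E_B=-\sum_\mu p_\mu\langle g_\mu|V_\mu|g_\mu\rangle,\qquad V_\mu=U_\mu^\dagger HU_\mu-H. \tag{3}$$
The operator $V_\mu$ is Hermitian, acts on $B^+$, and has norm at most $2b\mathcal J$.

Let $\rho$ and $\rho_\mu$ be the reductions of $g$ and $g_\mu$ to the complement $\bar A$. Since $\sum_\mu p_\mu\rho_\mu=\rho$,
$$S_A=S(\rho),\qquad \Delta S=S(\rho)-\sum_\mu p_\mu S(\rho_\mu)=\sum_\mu p_\mu D(\rho_\mu\|\rho). \tag{4}$$
Here $D$ is the relative entropy, and logarithms are natural. We write $I=I(A:B^+)$.

In the standard protocol [1], Alice measures the Pauli operator $X_A$ with outcome $\mu=\pm1$. Bob applies $\cos\theta-i\mu\sin\theta\,Y_B$. Equation (3) gives $2E_B=\eta\sin2\theta-\xi(1-\cos2\theta)$, where
$$\xi=\langle Y_BHY_B-H\rangle,\qquad \eta=\langle X_A\,i[H,Y_B]\rangle .$$
The best angle yields
$$E_B=\tfrac12\left(\sqrt{\xi^2+\eta^2}-\xi\right). \tag{5}$$

## III. Spin chain with a Kondo impurity

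Following Ref. [4], we couple an impurity at site 1 to a site $n_0$ of a host chain:
$$H=J\sum_{i=2}^{N-1}(\mathbf S_i\cdot\mathbf S_{i+1})_\Delta+J_K(\mathbf S_1\cdot\mathbf S_{n_0})_\Delta+h\sum_{i=1}^NS_i^z+\text{const}. \tag{6}$$
Here $(\mathbf S\cdot\mathbf S')_\Delta=S^xS'^x+S^yS'^y+\Delta S^zS'^z$ and $J,J_K>0$. We write $J_{ij}$ for the coupling on a bond.

The graph is connected and bipartite. Rotating one sublattice by $\pi$ about the $z$ axis makes all off-diagonal matrix elements nonpositive. By the Perron–Frobenius theorem, each sector of magnetization $M$ then has a unique lowest state $g_M$, with positive amplitudes [13]. This state does not depend on $h$, and its energy is affine in $h$.

A *plateau* is a maximal open interval of $h$ on which one sector is strictly lowest. The finitely many remaining fields are the *phase boundaries*. Every entanglement entropy is constant on a plateau.

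## IV. Detecting the phase boundaries through QET

**Theorem 1.** Fix $N\ge3$, $n_0$, $J$, $J_K$, and two distinct nonadjacent sites for Alice and Bob. Let $E_B(h)$ be given by Eq. (5).

(a) $E_B$ is real analytic on each plateau. It vanishes on the two fully polarized plateaus. On every other plateau it is positive except at one point at most.

(b) For all but finitely many $\Delta>-1$, $E_B$ has no real-analytic extension across any phase boundary.

(c) For every $\Delta\ge0$, the threshold $h_s=\sup\{h:E_B(h)>0\}$ is strictly increasing in $J_K$. It therefore determines $J_K$ when the other parameters are known.

*Proof.* (a) In the state $g_M$,
$$\xi_M=\xi_M^0-hz_M,\qquad \eta_M=\eta_M^0+hc_M,$$
where $z_M=\langle Z_B\rangle$ and $c_M=\langle X_AX_B\rangle$. On a plateau the ground state is unique and $Y_Bg_M\perp g_M$. Hence $\xi_M>0$, which gives analyticity.

For a polarized state, $\eta_M=0$. For $|M|<N/2$, some configuration has opposite spins at $A$ and $B$. Positivity of the rotated amplitudes then gives $c_M\ne0$, so $\eta_M$ has only one zero.

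(b) Consider the following functions of $\Delta$:
$$z_M-z_{M'}\quad(M\ne M'),\qquad \xi_M^0c_M+\eta_M^0z_M\quad(|M|<N/2). \tag{7}$$
Each $g_M$ belongs to a simple lowest eigenvalue of a matrix affine in $\Delta$. These functions are therefore real analytic and semialgebraic on $\mathbb R$. Each has finitely many zeros unless it vanishes identically.

Evaluate them at $\Delta=-1$. The rotated zero-field Hamiltonian is the isotropic ferromagnet, so $g_M$ is permutation symmetric and $z_M=2M/N$. Since $g_M$ is an eigenvector of every bond term, $\eta_M^0=i\langle[H_B,X_AY_B]\rangle=0$.

The state $Y_Bg_M$ is not symmetric. Indeed, suppose $g_M$ has at least two down spins. The component $S_B^+g_M$ then has spin $B$ up and some other spin down. The case of at least two up spins is analogous. Hence $\xi_M^0>0$, and none of the functions (7) vanishes identically.

Exclude their zeros. For $|M|<N/2$, the affine functions $\xi_M$ and $\eta_M$ now have no common zero. Equation (5) thus defines a function $f_M\not\equiv0$ that is analytic for all real $h$. It satisfies
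$$\lim_{h\to\infty}\frac{f_M(h)-f_M(-h)}{h}=z_M .$$
Different unpolarized plateaus consequently carry different nonzero analytic functions. The identity theorem forbids an analytic extension across any boundary of such a plateau.

It remains to exclude a boundary between the two polarized plateaus, which could only lie at $h=0$. For $\Delta>-1$, an unpolarized symmetric state in the rotated frame has lower energy there.

(c) Regard up spins as hard-core bosons in the rotated frame. Their one-particle Hamiltonian is $h-\mathsf M$, where
$$\mathsf M_{ij}=J_{ij}/2,\qquad \mathsf M_{ii}=\tfrac\Delta2\sum_jJ_{ij}.$$
Their interaction is nonnegative for $\Delta\ge0$. Relative to the vacuum, $m$ particles therefore have energy at least $m(h-\lambda_{\max}(\mathsf M))$, with equality for $m=1$. By (a), $h_s=\lambda_{\max}(\mathsf M)$. This Perron eigenvalue is strictly increasing in $J_K$. ∎

## V. Energy–entanglement relation

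We return to the general setting of Sec. II and write $\ln_+=\max(\ln,0)$.

**Theorem 2.** (a) Every protocol satisfies
$$E_B\le[13b+6(k-1)]\,\mathcal J S_A, \tag{8}$$
$$E_B\le[13b+e(k-1)\ln_+(1/I)]\,\mathcal J I. \tag{9}$$

(b) If Alice holds one qubit and is well separated from Bob, every protocol satisfies
$$E_B\le C\mathcal J\Delta S, \tag{10}$$
where $C$ depends only on $k$, $z$ and $b$.

For the chain (6), take $\mathcal J=(2J+J_K)(2+|\Delta|)/4+|h|/2$. Single-site parties at distance at least 3 then obey $E_B\le19\mathcal JS_A$, as well as Eq. (10) with an absolute constant.

In the proofs we set $\mathcal J=1$. Constants $C$ may depend on $k,z,b$ and $|A|$. For a fixed outcome we drop the index $\mu$ and put
$$\varepsilon=\langle g|V|g\rangle=\langle Ug|H|Ug\rangle\ge0.$$
We will use repeatedly that $Vg=U^\dagger HUg$.

### A. Entanglement entropy

**Lemma 1.** Let $T$ act on $t$ sites, possibly adding an ancilla, with $\|T\|\le1$. Then $\|H^mTg\|\le\Omega_m^m$, where
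$$\Omega_m=2t+(k-1)(m-1).$$
On a chain with terms of diameter at most 3, and for $t=1$ and $m\ge2$, one may instead take $\Omega_m=24(1+m/\ln m)$.

*Proof.* We have $H^mTg=\mathrm{ad}_H^m(T)g$. After $l$ commutators, each contribution acts on at most $t+l(k-1)$ sites. Thus
$$\|\mathrm{ad}_H^mT\|\le\prod_{l=0}^{m-1}2[t+l(k-1)].$$
The arithmetic–geometric mean inequality gives the first claim.

On a chain, follow an interval containing the support. Enlarge it by three sites at each end whenever a term crosses an endpoint. Such terms have total norm at most 6. Sorting by the number $l$ of enlargements gives
$$\|\mathrm{ad}_H^mT\|\le2^m\sum_{l=0}^m\binom ml6^l(1+6l)^{m-l}\le24^m\max_l(1+l)^{m-l}.$$
The case $1+l\le m/\ln m$ is immediate. Otherwise $1+l\ge\sqrt m$, so
$$(1+l)^{1-l/m}\le(1+l)e^{-l\ln m/(2m)}\le1+m/\ln m.\qquad∎$$

For $\Lambda\ge e\Omega_m$, apply $H^2\le\Lambda H+\Lambda^{2-2m}H^{2m}$ to the state $Ug$. This gives
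$$\|Vg\|^2\le\Lambda\left(\varepsilon+\Lambda e^{-2m}\right). \tag{11}$$
Thus an operation with a small mean energy cost also has small energy fluctuations.

*Proof of Theorem 2(a).* Let $F$ be the root fidelity between the reductions of $g$ and $g_\mu$ to $B^+$. By Uhlmann's theorem, the latter has a purification $Fg+\zeta$ with $\zeta\perp g$ and $\|\zeta\|^2=1-F^2$. Using Eq. (11),
$$-\langle g_\mu|V|g_\mu\rangle\le-F^2\varepsilon+2F\|\zeta\|\|Vg\|+2b\|\zeta\|^2\le(\Lambda+2b)\|\zeta\|^2+\Lambda e^{-2m}.$$
With $u=\sum_\mu p_\mu(1-F_\mu^2)$, averaging gives
$$E_B\le(\Lambda+2b)u+\Lambda e^{-2m}. \tag{12}$$
For any $x\in(0,1]$ with $x\ge u$, choose $m=1+\lfloor\frac12\ln(1/x)\rfloor$ and $\Lambda=e\Omega_m$. Since $4e+2<13$,
$$E_B\le x\,[13b+e(k-1)\ln(1/x)]. \tag{13}$$
If $u=0$, letting $x\to0$ gives $E_B\le0$.

The inequalities $1-F^2\le-\ln F^2\le D$ [14] and data processing give $u\le I$. Taking $x=\min(I,1)$ proves Eq. (9).

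Next, monotonicity of fidelity gives $F_\mu^2\ge\|\sqrt\rho\sqrt{\rho_\mu}\|_1^2\ge\mathrm{Tr}\,\rho\rho_\mu$. We may therefore take $x=1-\mathrm{Tr}\rho^2$. Let $q=1-\|\rho\|$. All eigenvalues of $\rho$ except the largest are at most $q$, and
$$q\le x\le2q,\qquad x\le S_A,\qquad q\ln(1/q)\le S_A. \tag{14}$$
Hence $x\ln(1/x)\le2S_A$, and Eq. (8) follows. ∎

### B. Consumed entanglement

A weak measurement can have $\Delta S\ll S_A$, so Eq. (10) requires a further argument.

Define $\|w\|_+^2=\langle w|(H+1)|w\rangle$. If $T$ acts on boundedly many sites, then
$$\|(H+1)T(H+1)^{-1}\|\le\|T\|+\|[H,T]\|\le C\|T\|.$$
Interpolation by the three-lines theorem gives $\|Tw\|_+\le C\|T\|\|w\|_+$. The Cauchy–Schwarz inequality for the form $H$ then yields
$$|\langle w|TVg\rangle|=|\langle UT^\dagger w|H|Ug\rangle|\le C\|T\|\sqrt\varepsilon\,\|w\|_+ . \tag{15}$$
The next lemma uses separation to remove the energy norm from this estimate.

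**Lemma 2.** Let Alice and Bob be well separated. For an operator $Q$ on $A$, put $\alpha=\|Qg\|$ and $\alpha'=\|Q^\dagger g\|$. Then
$$|\langle Qg|Vg\rangle|\le C\sqrt\varepsilon\left(\alpha+\sqrt{\alpha\alpha'}\right).$$

*Proof.* The operators $QQ^\dagger$ and $V$ commute. For $\lambda>0$, let $P$ be their joint spectral projector onto $QQ^\dagger\le\lambda^2V^2$. Since $\|(1-P)Vg\|\le\alpha'/\lambda$,
$$|\langle(1-P)Qg|Vg\rangle|\le\alpha\alpha'/\lambda .$$

On the eigenspace $V=v$, the operator $PQ$ has norm at most $\lambda|v|$. Thus $PQ=\lambda aV$ for some $a$ on $A\cup B^+$ with $\|a\|\le1$.

Let $H_A$ and $H'$ be the sums of the terms meeting $A$ and $B^+$, respectively. These families are disjoint, and $[H_A,V]=[H',Q]=0$. For $w=PQg$ we obtain
$$Hw=[H,PQ]g=\lambda[H_A,a]Vg+[H',P]Qg .$$
Take the inner product with $w$. Equation (15) and $\|w\|\le\alpha$ give
$$\|w\|_+^2\le C\lambda\sqrt\varepsilon\,\|w\|_++C\alpha^2.$$
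Hence $\|w\|_+\le C(\alpha+\lambda\sqrt\varepsilon)$. Applying Eq. (15) again,
$$|\langle Qg|Vg\rangle|\le C\sqrt\varepsilon\,\alpha+C\lambda\varepsilon+\alpha\alpha'/\lambda .$$
Minimizing over $\lambda$ completes the proof. ∎

We now express a measurement outcome through such an operator. Write $g=\sum_i\sqrt{r_i}\,|i\rangle_A|i\rangle_{\bar A}$ with $r_i>0$. Put $\sigma=\rho_\mu$ and $D=D(\sigma\|\rho)$. The support of $\sigma$ lies in that of $\rho$. Define $Q$ on $A$ by
$$Q_{ij}=\langle j|\sqrt\sigma-\sqrt\rho\,|i\rangle/\sqrt{r_j}.$$
Then $g+Qg=\sum_i|i\rangle\otimes\sqrt\sigma|i\rangle$ purifies $\sigma$.

**Lemma 3.** We have $\|Qg\|^2\le D$. For $K\ge144$, split $Q=Q_1+Q_2$, where $Q_2$ consists of the entries with $r_i>Kr_j$. Then
$$\|Q_1g\|^2\le D,\qquad\|Q_1^\dagger g\|^2\le KD,\qquad\|Q_2g\|^2\le CD/\ln K .$$

*Proof.* Diagonalize $\sigma=\sum_a\sigma_a|a\rangle\langle a|$ on the support of $\rho$. With $\phi(s,r)=s\ln(s/r)-s+r$,
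$$D=\sum_{a,j}|\langle a|j\rangle|^2\phi(\sigma_a,r_j).$$
Since $\phi(s,r)\ge(\sqrt s-\sqrt r)^2$, we get $\|Qg\|^2=\|\sqrt\sigma-\sqrt\rho\|_2^2\le D$. The entry $Q_{ij}$ contributes $r_j|Q_{ij}|^2$ to $\|Qg\|^2$ and $r_i|Q_{ij}|^2$ to $\|Q^\dagger g\|^2$. This proves the bounds on $Q_1$.

It remains to bound $\|Q_2g\|^2=\sum_{r_i>Kr_j}|\langle i|\sqrt\sigma|j\rangle|^2$. Let $\theta_j$ be the power of two in $[\sqrt Kr_j,2\sqrt Kr_j)$. Split $\sqrt\sigma|j\rangle$ according to whether $\sigma>\theta_j$ or $\sigma\le\theta_j$.

The squared contributions of the first part sum to at most
$$\sum_{\sigma_a>\sqrt Kr_j}\sigma_a|\langle a|j\rangle|^2\le\frac D{\frac12\ln K-1}.$$
For the second part, fix $i$ and a value $\theta$. Bessel's inequality gives
$$\sum_{j:\,\theta_j=\theta}|\langle i|\sqrt\sigma\,1_{\sigma\le\theta}|j\rangle|^2\le\theta\,\langle i|1_{\sigma\le\theta}|i\rangle .$$
The relevant powers of two satisfy $\theta<2r_i/\sqrt K\le r_i/6$, and they sum to at most $4r_i/\sqrt K$. Also $\phi(s,r)\ge r/2$ for $s\le r/6$. Summing over $\theta$ and $i$ therefore gives at most $8D/\sqrt K$. Twice the sum of the two bounds is at most $CD/\ln K$. ∎

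Evaluating $V$ in the purification $g+Qg$ gives
$$-\langle g_\mu|V|g_\mu\rangle\le-\varepsilon+2|\langle Qg|Vg\rangle|+2bD. \tag{16}$$

*Proof of Theorem 2(b).* By Eqs. (4) and (16), it suffices to show $|\langle Qg|Vg\rangle|\le C\sqrt{\varepsilon D}$. Let $r_0\ge r_1=q$. The case $q=0$ is covered by part (a). If $r_0/r_1\le288$, take $K=288$. Then $Q_2=0$, and Lemmas 2 and 3 give the claim.

Otherwise take $K=r_0/(2r_1)$. All entries of $Q_1$ have $r_i\le r_j$, so $\|Q_1^\dagger g\|\le\|Q_1g\|\le\sqrt D$. Lemma 2 handles $Q_1$.

The remainder $Q_2$ is a multiple of $T=|0\rangle\langle1|$, and $\|Tg\|^2=q$. Use $H\le\Lambda+\Lambda^{1-2m}H^{2m}$ and Lemma 1, with $m=\lceil\ln(1/q)\rceil$ and $\Lambda=e\Omega_m$. This gives $\|Tg\|_+^2\le Cq\ln(1/q)$. Hence
$$\|Q_2g\|_+^2\le C\ln(1/q)\,\|Q_2g\|^2\le CD,$$
because $\ln K$ is comparable to $\ln(1/q)$. Equation (15) now handles $Q_2$. ∎

## VI. Optimal growth laws

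Fix a dimension $d$ and a distance $R\ge7$. Consider all qubit Hamiltonians on finite subsets of $\mathbb Z^d$ with terms of $\ell^1$ diameter at most 3, with $\mathcal J=1$, and with a unique ground state. Bob holds one site. Alice holds at most two sites, at distance at least $R$ from him, so they are well separated.

**Theorem 3.** As $s\to0$, the supremum of $E_B$ over these systems and all protocols has the following order, up to constants depending only on $d$ and $R$.

| | subject to $S_A\le s$ | subject to $\Delta S\le s$ |
|---|---|---|
| $d=1$ | $\dfrac{s}{\ln\ln(1/s)}$ | $\dfrac{s\ln(1/s)}{[\ln\ln(1/s)]^2}$ |
| $d\ge2$ | $s$ | $\dfrac{s\ln(1/s)}{\ln\ln(1/s)}$ |

In particular, $E_B/\Delta S$ is unbounded for a two-qubit sender.

Put $L(s)=\ln(1/s)$ for $d\ge2$, and $L(s)=\ln(1/s)/\ln\ln(1/s)$ for $d=1$. The two columns are of order $sL/\ln(1/s)$ and $sL/\ln L$.

### A. Upper bounds

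Take $m=\lceil\ln(1/s)\rceil$. By Lemma 1 we may take $\Lambda=CL(s)$.

If $S_A\le s$, Eq. (14) gives $q\le s$, and then $u\le2q\le2s/\ln(1/s)$. Equation (12) gives the first column.

For the second column, use Lemma 3 with $K=\Lambda$. Apply Lemma 2 to $Q_1$ and Eq. (11) to $Q_2$:
$$|\langle Qg|Vg\rangle|\le C\Lambda^{1/4}\sqrt{\varepsilon D}+C\sqrt{\frac{D\Lambda}{\ln\Lambda}\,(\varepsilon+\Lambda s^2)} .$$
Inserting this into Eq. (16) and averaging gives $E_B\le C\Delta S\,\Lambda/\ln\Lambda+\Lambda s^2$, as required.

### B. Lower bounds

We construct a ground state in which Alice and Bob are correlated only during a rare fluctuation of high energy. Below, $c,C>0$ depend only on $d$ and $R$.

**The Hamiltonian.** Take a rooted lattice tree with $n$ qubits and root $o$. On a line leaving $o$, place consecutive qubits
$$f_0,w_0,f_1,w_1,\dots,f_\ell,w_\ell,B,$$
with $\ell=R$. We call the $f_j$ and $w_j$ the wire, and treat $f_0$ as the parent of $o$. Write $\hat n=|1\rangle\langle1|$ and define
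$$H_{\rm tree}=\sum_v\Big[\hat n_v-tX_v(1-\hat n_{{\rm parent}(v)})\prod_{v'\text{ child of }v}\hat n_{v'}\Big],$$
$$H_{\rm wire}=\sum_{j=0}^\ell(\hat n_{f_j}+\hat n_{w_j})-t\Big[\sum_{j=1}^{\ell-1}\hat n_{f_{j-1}}X_{f_j}+\hat n_{f_{\ell-1}}X_{f_\ell}X_{w_\ell}+\sum_{j=1}^{\ell}(S^+_{w_{j-1}}S^-_{w_j}+\text{h.c.})\Big].$$
With $G=\hat n_{f_\ell}X_{w_\ell}$, the full Hamiltonian is
$$H=H_{\rm tree}+H_{\rm wire}-\tau\hat n_oX_{f_0}-\kappa GZ_B+\tfrac\gamma2(1-Z_B). \tag{17}$$
Here $0<\tau,\kappa\le t\le1$ and $0<\gamma\le1$. All terms have diameter at most 3. Rescaling by a fixed constant achieves $\mathcal J=1$.

We use the following stability theorem [15]. Perturb $\sum_v\hat n_v$ by finite-range terms whose total norm per site is below a constant depending only on the range and dimension. Then the ground state remains unique, with gap at least $1/2$. Fix $t$ small enough that this applies in each sector $Z_B=\pm1$.

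The parity $Z_{f_\ell}\prod_jZ_{w_j}$ anticommutes with $G$ and commutes with all other terms. The two sectors are therefore equivalent apart from the shift $\gamma$. So $H$ has a unique ground state, with $Z_B=1$.

**The tree amplitude.** Call a tree configuration legal if every descendant of an occupied vertex is occupied. At $\tau=0$, legal configurations with an empty wire span an invariant subspace, and they are connected by allowed moves. The gap stays open as $t$ and $\kappa$ are switched on, so this subspace contains the ground state.

That state is $g_0=\psi\otimes|0\cdots0\rangle$, with $\psi>0$ and energy $E_0\in[-n,0]$. Its eigenvalue equation gives
$$\psi(\chi)\ge\frac t{2n}\sum_{\chi'\sim\chi}\psi(\chi'),$$
where the sum runs over configurations one move away from $\chi$.

Some configuration has amplitude at least $2^{-n/2}$. Its $l$ empty vertices form a rooted subtree. Let $\mathfrak h$ be the product, over all vertices of the whole tree, of the size of the subtree rooted at that vertex. By the hook formula for trees, there are at least $l!/\mathfrak h$ ways to fill the empty vertices with children preceding parents. Iterating the last inequality along these paths gives
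$$\psi_{\rm full}\ge2^{-n/2}\Big(\frac t{2n}\Big)^l\frac{l!}{\mathfrak h}\ge\frac{(t/8)^n}{\mathfrak h}. \tag{18}$$

For $d=1$ we use a path, for which $\mathfrak h=n!$.

For $d\ge2$ we use the standard H-tree in $[1,2^{p+1}-1]^2$. A center of level $j$ is a point whose coordinates are both odd multiples of $2^j$. Join each center of level $j\ge1$ to the four centers at displacements $(\pm2^{j-1},\pm2^{j-1})$, using one horizontal and two vertical bars.

These H shapes meet only at centers, because the powers of two dividing a point's coordinates determine the level and type of its bar. The root is the center of level $p$, and its column is free for the wire. Also $4^p\le n<4^{p+1}$.

Apart from its tips, an H of level $j$ has fewer than $3\cdot2^j$ vertices. Each has a subtree of size below $4^{j+1}$. Therefore
$$\ln\mathfrak h\le\sum_{j\ge1}4^{p-j}\cdot3\cdot2^j(j+1)\ln4\le13n .$$
In either dimension, for every small $x$, Eq. (18) provides a tree with
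$$n\asymp L(x),\qquad\psi_{\rm full}\ge x^{1/4}. \tag{19}$$

**The ground state.** In a legal configuration, the root is occupied only when the tree is full. Once $f_0$ is occupied, the full tree is frozen. Put $\omega=n-E_0\in[n,2n]$, and let $v_0$ be the wire state with only $f_0$ occupied. The first-order correction to $g_0$ in $\tau$ is then exactly
$$\zeta_1=\sqrt\delta\,|{\rm full}\rangle\otimes v,\qquad\sqrt\delta=\frac{\tau\psi_{\rm full}}\omega,\qquad v=\Big(1+\frac{H_{\rm wire}-\kappa G}\omega\Big)^{-1}v_0 .$$

To control the error, write the unnormalized ground state as $g_0+\zeta$ with $\zeta\perp g_0$. Let $E$ be its energy and $P^\perp$ the projector off $g_0$ in the sector $Z_B=1$. Then
$$\zeta=\tau[P^\perp(H-E)P^\perp]^{-1}\hat n_oX_{f_0}g_0.$$
The gap and $|E-E_0|\le\tau$ imply $\|\zeta-\zeta_1\|\le C\tau^2\psi_{\rm full}$. Hence any wire observable $Y$ of norm at most 1 that annihilates the empty wire satisfies
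$$\langle Y\rangle=\delta\,[\langle v|Y|v\rangle+O(n\tau)]. \tag{20}$$
Choose $\tau$ so that $\delta=xn^{4\ell}$. By Eq. (19), $\tau\le2n^{2\ell+1}x^{1/4}$. This is smaller than every power of $1/n$ as $x\to0$.

**The correlations.** Let $O$ be either $X_{w_0}$ or $\hat n_{f_0}X_{w_0}$. For large $n$, expand $v$ in powers of $1/\omega$. We obtain $\|v\|=1+O(1/n)$ and
$$\langle v|OG|v\rangle\ge cn^{-3\ell},\qquad\langle v|\hat n_{w_0}|v\rangle\le Cn^{-4\ell},\qquad|\langle v|G|v\rangle|\le C\kappa n^{-2\ell-1}. \tag{21}$$
The three estimates follow by counting moves.

1. All entries of $v$ are nonnegative, since the off-diagonal couplings are nonpositive. In $\ell$ moves we can occupy all the $f_j$ together with $w_\ell$. Another $\ell$ moves carry that excitation to $w_0$. These two configurations have amplitudes at least $cn^{-\ell}$ and $cn^{-2\ell}$, and $OG$ exchanges them.
2. Occupying $w_0$ requires at least $2\ell$ moves.
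3. $G$ connects opposite parities and requires $f_\ell$ to be occupied. Within the initial parity, this takes at least $\ell$ moves. Reaching the other parity takes at least $\ell+1$ moves, one of which has strength $\kappa$.

**The protocol.** Alice measures with $M_\pm=\sqrt{(1\pm O)/2}$. Bob applies $X_B$ on the outcome $-$ and does nothing otherwise. Then
$$E_B=\kappa(\langle OG\rangle-\langle G\rangle)-\gamma p_- .$$
Take $\gamma=x$ and $\kappa=c'n^{1-\ell}$, with $c'$ a sufficiently small constant. Equations (20) and (21) give
$$E_B\ge cnx\asymp xL(x). \tag{22}$$

For the first column, let $A=\{w_0\}$ and $O=X_{w_0}$. Since $\langle\hat n_{w_0}\rangle\le Cx$, we have $S_A\le Cx\ln(1/x)$. Taking $x=cs/\ln(1/s)$ in Eq. (22) gives the lower bound.

For the second column, let $A=\{f_0,w_0\}$ and $O=\hat n_{f_0}X_{w_0}$. By Eq. (4), $\Delta S=I(\mu:\bar A)$. The measurement commutes with $\hat n_{f_0}$, so we may record that value in a classical register $y$. When $y=0$, the outcome is an independent fair coin. Thus
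$$\Delta S\le I(\mu:y)+\Pr(y=1)\,I(\mu:\bar A\mid y=1).$$

Here $\Pr(y=1)\asymp\delta$. Given $y=1$, the qubit $w_0$ is occupied with probability at most $Cn^{-4\ell}$. The squared bias of $\mu$ is therefore at most $Cn^{-4\ell}$, so $I(\mu:y)\le Cx$. The conditional mutual information is at most twice the entropy of $w_0$ given $y=1$, hence at most $Cn^{-4\ell}\ln n$.

Altogether $\Delta S\le Cx\ln n$. Taking $x=cs/\ln L(s)$ in Eq. (22) completes the proof of Theorem 3. ∎

## VII. Experimental feasibility

Theorem 1 uses only the single-spin protocol already considered in Ref. [4]. It concerns exact values of $E_B$ and does not assert that the singularities remain large in long chains. Indeed, Eq. (9) shows that the signal decays with the mutual information, up to a logarithm.

This restriction persists at nonzero temperature. For a Gibbs state at inverse temperature $\beta$ and unitary feedback,
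$$E_B\le I\,[\,2/\beta+13b\mathcal J+e(k-1)\mathcal J\ln_+(1/I)\,]. \tag{23}$$
Equation (23) resembles the Sagawa–Ueda inequality [16], but it bounds Bob's gain alone, without subtracting the energy that Alice injects.

To prove it, let $g$ purify the Gibbs state. Let $\nu$ be the difference between energy measurements made after and before $U$. Then
$$\mathbb E\nu=\varepsilon,\qquad\mathbb E\nu^2=\|Vg\|^2,\qquad\mathbb E\nu^{2m}\le\|\mathrm{ad}_H^mU\|^2,\qquad\mathbb Ee^{-\beta\nu}=1.$$
For real $y$ we have $e^{-y}-1+y\ge y^2/(2+\max(y,0))$. Applying this to $y=\beta\nu$ shows that the region $\nu\le\Lambda$ contributes at most $(\Lambda+2/\beta)\varepsilon$ to $\mathbb E\nu^2$. The remaining region contributes at most $\Lambda^2e^{-2m}$. The derivation of Eq. (12) therefore acquires only the extra term $2u/\beta\le2I/\beta$, which proves Eq. (23).

## VIII. Conclusion and discussion

Two observers who need not touch the impurity can recover the phase boundaries of a Kondo chain of any length, apart from finitely many anisotropies. For $\Delta\ge0$ their signal also fixes the Kondo coupling.

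The question raised in Ref. [4] has a definite answer for separated parties. Teleported energy is always at most linear in the sender's entanglement entropy. For well-separated parties, it is at most linear in the consumed entanglement when the sender holds one qubit. With two qubits that law fails, by exactly the factors in Theorem 3.

We have not optimized the constants, and Eq. (2) can remain numerically better at large entropy. The extremal models are engineered and are not translation invariant. Whether a translation-invariant chain can violate the linear law, and whether the exceptional set in Theorem 1 is ever nonempty, remain open.
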